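\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{example}{\bf Example}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathbf X}
\newcommand{\I}{\mathrm I}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\ConvD}{\overset{d}{\rightarrow}}
\newcommand{\ConvP}{\overset{p}{\rightarrow}}
\newcommand{\eps}{\varepsilon}

\title{The critical block size for subsampling long-memory linear processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

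\begin{abstract}
For long-memory Gaussian models, subsampling is known to be consistent for every statistic that has a limit distribution. Betken and Wendler asked whether this is also true for non-Gaussian linear processes. We answer the question for a class of processes that contains the FARIMA$(p,d,q)$ models with $0<d<1/2$. Let $n$ be the sample size. For every innovation distribution with finite variance, discrete or not, subsampling is consistent for every such statistic when the block size is at most $n^{1/4-\delta}$. The exponent $1/4$ cannot be improved. For a FARIMA model with lattice innovations there is an asymptotically normal statistic for which subsampling fails with every block size above $n^{1/4}(\log n)^7$, and in particular with the customary choice $n^{1/2}$.
\end{abstract}

\noindent{\small AMS subject classifications: Primary 62G09; secondary 62M10, 60G10\\
Key words and phrases: subsampling; block sampling; long memory; linear process; FARIMA; discrete innovations; total variation}

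\section{Introduction}\label{sec:intro}

Suppose that $X_1,\ldots,X_n$ are observed from a stationary time series, and that a statistic $T_n=T_n(X_1,\ldots,X_n)$ satisfies
\begin{equation}\label{eq:limit}
T_n\ConvD T .
\end{equation}
The law of $T$ often involves unknown parameters. Subsampling, also called block sampling, estimates it by evaluating the statistic on all blocks of $b_n$ consecutive observations. Politis and Romano (1994) proved that under strong mixing the method is consistent for every statistic satisfying (\ref{eq:limit}), provided that $b_n\to\infty$ and $b_n=o(n)$.

The standard long-memory models are not strongly mixing, and the first results for them concerned the sample mean. Hall, Jing and Lahiri (1998) treated functions of Gaussian processes. Nordman and Lahiri (2005) treated linear processes
\begin{equation}\label{eq:linear}
X_t=\sum_{j=0}^\infty a_j\eps_{t-j},
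\end{equation}
where the $\eps_t$ are i.i.d.\ and $a_j$ decays like $j^{d-1}$, $0<d<1/2$. Zhang, Ho, Wendler and Wu (2013) extended this to means of nonlinear functions of (\ref{eq:linear}). Jach, McElroy and Politis (2012) considered other statistics, by an argument that requires Lipschitz continuity.

For functions of a Gaussian process, arbitrary statistics can be handled. By a theorem of Kolmogorov and Rozanov (1960), the correlation between any two functions of two Gaussian blocks is bounded by the largest correlation between linear functionals of the blocks. Estimates of the latter quantity give consistency for $b_n=o(n^{1-2d})$ (Bai, Taqqu and Zhang 2016), for $b_n=O(n^{1-d-\delta})$ (Betken and Wendler 2018), and for $b_n=o(n)$ (Bai and Taqqu 2017), each under its own regularity conditions.

The Kolmogorov--Rozanov theorem is not available for (\ref{eq:linear}) with non-Gaussian innovations. Betken and Wendler (2018, Section 2.2) asked whether subsampling is then consistent for general statistics, and described this as a very difficult problem. Bai and Taqqu (2017, Section 4) asked whether the between-block mixing condition behind these results can be verified outside Gaussian subordination for block sizes close to $o(n)$.

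The present paper answers the first question when the $a_j$ are of FARIMA or pure power type, with no condition on the innovations other than a finite variance. The answer depends on the block size. Subsampling is consistent for every statistic if
\[
b_n\to\infty,\qquad b_n=O(n^{1/4-\delta})\quad\text{for some }\delta>0
\]
(Theorem \ref{thm:main} and Corollary \ref{cor:main}). For a FARIMA process with lattice innovations, it is inconsistent for a suitable statistic as soon as
\[
b_n\ge n^{1/4}(\log n)^7
\]
(Theorem \ref{thm:sharp}). The critical exponent is therefore $1/4$, for every $d$. It also follows that the second question has a negative answer for these processes.

As in the three Gaussian papers above, we reduce the dependence between functions of two blocks to an inequality between linear functionals. Two further steps are needed. First, we show that the contribution of innovations at distance more than $b_n^{2+\eta}$ is close in total variation to a law with a Gaussian component. Second, given the later block, this component can be very nearly degenerate for the earlier one. We deal with this by splitting the statistic into pieces of different smoothness and treating each piece separately.

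Section \ref{sec:method} describes the method and the source of the exponent. The theorems are stated and proved in Section \ref{sec:theory}, and Section \ref{sec:examples} gives examples.

\section{Block Sampling for General Statistics}\label{sec:method}

For a block size $b$, write $\X_t=(X_t,\ldots,X_{t+b-1})$. Let $T_m:\R^m\to\R$, $m\ge1$, be measurable functions satisfying (\ref{eq:limit}), and let $F$ be the distribution function of $T$. The $T_m$ may involve fixed parameters of the model. The subsampling estimator of $F$ is
\begin{equation}\label{eq:Fhat}
\widehat F_{n,b}(x)=\frac1{n-b+1}\sum_{t=1}^{n-b+1}\I\{T_b(\X_t)\le x\}.
\end{equation}
By stationarity its mean is $P(T_b\le x)$, which tends to $F(x)$ at continuity points as $b\to\infty$. Consistency is thus a question about the variance of an average of $f(\X_t)$, where $f$ is a bounded function on $\R^b$ that changes with $b$ and has no regularity.

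The exponent can be understood as follows; this paragraph is not used in the proofs. For $j$ much larger than $b$, a linear functional of the block gives the innovation at distance $j$ a weight close to $j^{d-1}q(1/j)$, where $q$ is a polynomial of degree about $b$. Such a polynomial can resolve a fraction $b^{-2}$ of an interval near either endpoint. Near the endpoint $1/j$, this is enough to isolate a single innovation when $j\ll b^2$. Discrete innovations can then be read off one after another, up to distance about $b^2$. Once they have been removed, the resolution near the endpoint $0$ isolates the innovations at distance $b^2\cdot b^2=b^4$. A block of length $b$ therefore reveals a quantity that is almost constant over periods shorter than $b^4$.

\section{Asymptotic Theory}\label{sec:theory}

Our assumptions for consistency are the following.

\bigskip
\noindent\fbox{\parbox{0.97\textwidth}{
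\begin{enumerate}[\textbf{A}1.]
\item $\{X_t\}$ is given by (\ref{eq:linear}), where the $\eps_t$ are i.i.d.\ with mean $0$ and variance $1$.
\item There are $d\in(0,1/2)$, $s_0>0$, $c_0>0$ and a function $\psi$, analytic on $|s|\le s_0$ and positive on $[0,s_0]$, such that
\[
a_j=a(j)+O(e^{-c_0j}),\qquad a(z)=\int_0^{s_0}e^{-zs}s^{-d}\psi(s)\,ds .
\]
\item $b_n\to\infty$ and $b_n=O(n^{1/4-\delta})$ for some $\delta>0$.
\end{enumerate}}}
\bigskip

Assumption A2 holds for causal invertible FARIMA$(p,d,q)$ models and for $a_j=(1+j)^{d-1}$; see Section \ref{sec:examples}. It implies that $|a(z)|\le C(\operatorname{Re}z)^{d-1}$ for $\operatorname{Re}z>0$.

Fix $\eta\in(0,1/6]$ and put $\gamma=\eta/10$. The block size $b$ is always assumed to be sufficiently large. We use the scales
\begin{equation}\label{eq:scales}
J=\lceil b^{2+\eta}\rceil,\quad R=b^{4+2\eta},\quad M=\lceil b^{4+3\eta}\rceil,\quad k_0=\lceil b^{4+4\eta}\rceil,\quad n_0=\lceil b^{4+5\eta}\rceil,
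\end{equation}
and $D=\lceil b\log b\rceil$. The positive constants $C,c$ may change from line to line. They depend only on the model, on $\eta$, and on integers that are declared fixed. We write $\TV$ for the total variation distance between laws. In a sum such as $Y+\N(0,A)$, the Gaussian term is independent of the rest.

We use three classical facts, in which the constants are absolute.
\begin{enumerate}[(F1)]
\item If $A$ is positive definite, then $\TV(\N(h,A),\N(0,A))\le|A^{-1/2}h|$ and
\[
\TV(\N(0,A'),\N(0,A))\le C\|A^{-1/2}(A'-A)A^{-1/2}\|_{\mathrm{HS}},
\]
where HS denotes the Hilbert--Schmidt norm (Devroye, Mehrabian and Reddad 2018).
\item Let $q$ be a polynomial of degree at most $m$ with $|q|\le1$ on an interval of length $\lambda$. Then $|q'|\le2m^2/\lambda$ on the interval, and $|q(z)|\le\exp(Cm\sqrt{\rho/\lambda})$ for complex $z$ within distance $\rho\le\lambda$ of it. These are the inequalities of Markov and Bernstein (Borwein and Erd\'elyi 1995).
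\item If $\chi$ is analytic on $|w|\le1/2$, with $|\chi|\le e^N\mu$ there for some $N\ge0$, and $|\chi|\le\mu$ on $[0,1/2]$, then $|\chi(w)|\le\mu\exp(CN|w|^{1/2})$. This is the two-constants theorem (Ransford 1995) for the slit disc, in which the circle has harmonic measure $O(|w|^{1/2})$ at $w$.
\end{enumerate}

\subsection{Linear functionals of one and two blocks}

Let $I\subset\{0,\ldots,2b^5\}$ have at most $2b$ elements, and let $\theta\in\R^I$. We call
\[
g(j)=\sum_{i\in I}\theta_ia_{j+i}
\]
a \emph{filter}, and a \emph{block filter} if $I=\{0,\ldots,b-1\}$. For $j\geq0$, $g(j)$ is the coefficient of $\eps_{-j}$ in $\sum_i\theta_iX_i$. Put
\[
\tilde g(z)=\sum_{i\in I}\theta_ia(z+i),\qquad \|g\|_L^2=\sum_{j\ge L}g(j)^2,\qquad \|g\|=\|g\|_J .
\]
We begin with an elementary bound on the coefficients of an exponential sum.

\begin{lemma}\label{lem:coef}
Let $p(y)=\sum_{i=1}^m\beta_ie^{\lambda_iy}$, where the $\lambda_i$ are distinct points of $[-\Lambda,\Lambda]$. For every $i$ and every real $y$,
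\[
|\beta_i|e^{\lambda_iy}\le C^m\Big(\prod_{l\ne i}\frac{\Lambda}{|\lambda_i-\lambda_l|}\Big)\max_{0\le r<m}|p(y+r/\Lambda)| .
\]
\end{lemma}
\begin{proof}
Let $S$ denote translation by $1/\Lambda$. The operator $\prod_{l\ne i}(S-e^{\lambda_l/\Lambda})$ is a polynomial in $S$ whose coefficients have absolute sum at most $(1+e)^{m-1}$. It annihilates every term of $p$ except the $i$th, which it multiplies by $\prod_{l\ne i}(e^{\lambda_i/\Lambda}-e^{\lambda_l/\Lambda})$. Each factor here is at least $|\lambda_i-\lambda_l|/(e\Lambda)$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:local}
Let $g$ be a filter, let $L\ge J$ be an integer, and put $N=b\log L$. Then $N^2/L\le L^{-3\gamma}$, and:
\begin{enumerate}[(a)]
\item $|\theta|\le L^{Cb}\|g\|_L$;
\item $|g(j)-\tilde g(j)|\le e^{-c_0j/2}\|g\|_L$ for integers $j\ge L/2$;
\item $|\tilde g(z)|\le CNt^{-1/2}\|g\|_L$ whenever $t\ge L$ is real and $|z-t|\le t/(2N^2)$.
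\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from $b\le L^{1/(2+\eta)}$. Assume that $\theta\neq0$. Let $p(s)=\sum_i\theta_ie^{-is}$ and $m=|I|$, and note that $\max I\le L^3$. Apply Lemma \ref{lem:coef} with $\Lambda=mL^3$, square, and integrate over $0\le y\le L^{-3}$. This gives $|\theta|^2\le L^{Cb}\int_0^{2L^{-3}}p(s)^2ds$. Hence
\[
\sum_{i\in I}\theta_i\tilde g(L+i)=\int_0^{s_0}e^{-Ls}p(s)^2s^{-d}\psi(s)\,ds\ge L^{-Cb}|\theta|^2 ,
\]
and therefore
\begin{equation}\label{eq:lower}
\max_{i\in I}|\tilde g(L+i)|\ge L^{-Cb}|\theta| .
\end{equation}
By A2, $|g(j)-\tilde g(j)|\le C\sqrt b\,|\theta|e^{-c_0j}$. Since $b\log L=o(L)$, this and (\ref{eq:lower}) give (a), and then (b).

For (c), let $\mu=\max_{t\ge L}t^{1/2}|\tilde g(t)|$. The maximum is attained because $d<1/2$. For $t\ge L$, the function $\chi(w)=(te^w)^{1/2}\tilde g(te^w)$ is bounded by $\mu$ on $[0,1/2]$. On $|w|\le1/2$ it is bounded by $C\sqrt b\,|\theta|$, which is at most $e^{CN}\mu$ by (\ref{eq:lower}). By (F3), $|\chi(w)|\le C\mu$ for $|w|\le N^{-2}$. Thus
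\[
|\tilde g(z)|\le C\mu t^{-1/2},\qquad |z-t|\le t/(2N^2).
\]
Take for $t$ a point where the maximum is attained. Cauchy's estimate for $\tilde g'$ shows that $|\tilde g|\ge\mu t^{-1/2}/2$ on $[t,t+ct/N^2]$. Since $t/N^2\ge L^{3\gamma}$, this interval contains at least $ct/(2N^2)$ integers. Using (b), we get $\mu^2/N^2\le C\sum_{j\ge L}\tilde g(j)^2\le C\|g\|_L^2$, which proves (c).
\end{proof}

Beyond the scale $b^4$, a block filter is well approximated by a few powers. In the next two lemmas the constants do not depend on $K$.

\begin{lemma}\label{lem:expansion}
Let $g$ be a block filter. Then $|\tilde g(z)|\le b^C\|g\|$ for $\operatorname{Re}z\ge M$. For each integer $1\le K\le D$ there is a linear combination $P(t)$ of $t^{d-1},\ldots,t^{d-K}$ such that
\[
|\tilde g(t)-P(t)|\le b^{C-\eta K}t^{d-1}\|g\|,\qquad t\ge M.
\]
The same bound holds for $|g(t)-P(t)|$ at integers $t\ge M$.
\end{lemma}
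\begin{proof}
The function $\Psi(s)=\psi(s)\sum_{i<b}\theta_ie^{-is}$ is bounded by $\mu=C\sqrt b\,|\theta|$ on the disc $|s|\le1/b$ and on $[0,s_0]$. Its Taylor coefficients therefore satisfy $|\Psi_m|\le\mu b^m$. Considering $s\le1/(2b)$ and $s>1/(2b)$ separately, we find
\[
\Big|\Psi(s)\I\{s\le s_0\}-\sum_{m<D}\Psi_ms^m\Big|\le3\mu(2bs)^D,\qquad s>0 .
\]
Integrate against $e^{-zs}s^{-d}$, and put $q(u)=\sum_{m<D}\Psi_m\Gamma(m+1-d)u^m$. For $t=\operatorname{Re}z\ge J$,
\begin{equation}\label{eq:watson}
|\tilde g(z)-z^{d-1}q(1/z)|\le3\mu(2bD/t)^Dt^{d-1}\le(J/t)^Dt^{d-1}\|g\| .
\end{equation}
The last step uses $2bD/J\le b^{-\eta/2}$, $\mu\le b^{Cb}\|g\|$ and $D\ge b\log b$.

By (\ref{eq:watson}) and Lemma \ref{lem:local}(c), $|q|\le b^C\|g\|$ on $[1/R,1/J]$. Since $D^2J/R\to0$, (F2) extends this bound to the disc $|u|\le1/R$. With (\ref{eq:watson}) this proves the first claim. It also shows that the $m$th coefficient of $q$ is at most $b^CR^m\|g\|$ in absolute value. Let $P$ consist of the first $K$ terms of $t^{d-1}q(1/t)$, and note that $J/t\le R/t\le b^{-\eta}$ for $t\ge M$. This gives the second claim. The last one follows from Lemma \ref{lem:local}(b).
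\end{proof}

The following inequality takes the place of a bound on the canonical correlation. It says that a filter of the earlier block can be nearly cancelled by a filter of the later block only if the latter is much larger.

\begin{lemma}\label{lem:separation}
There are constants $C_1\ge1$ and $K_0\ge6/\eta$ with the following property. Let $k_0\le k\le n_0$, let $g_0,g_1$ be block filters, and put $g(j)=g_0(j)+g_1(j+k)$. Then for every integer $K_0\le K\le D$,
\[
\|g_0\|\le C_1^K\|g\|+b^{-\eta K/2}\|g_1\| .
\]
\end{lemma}
\begin{proof}
Let $P$ be the approximation to $g_0$ from Lemma \ref{lem:expansion}. The function $z\mapsto\tilde g_1(k+z)$ is bounded by $b^C\|g_1\|$ on $|z|\le k/2$. Let $Q$ be its Taylor polynomial at $0$ of degree less than $K$. Put
\[
\mathcal R=b^C(Cb^{-\eta})^K(\|g_0\|+\|g_1\|)
\]
with $C$ large. Since $M/k\le2b^{-\eta}$, we have $|g_1(j+k)-Q(j)|\le\mathcal R$ for $0\le j\le M$, and $|\tilde g-P-Q|\le\mathcal R$ on $[M,8M]$.

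The sequence $g$ is a filter. By Lemma \ref{lem:local}(c) with $L=J$ and Cauchy's estimate, $|\tilde g'(t)|\le CN^3t^{-3/2}\|g\|$. Comparing the integral with a sum, we obtain
\[
\int_M^{8M}\tilde g(t)^2dt\le C(1+N^6M^{-2})\|g\|^2\le C\|g\|^2 .
\]
Write $(P+Q)(Me^y)=\sum_\lambda\beta_\lambda e^{\lambda y}$. The $2K$ exponents are
\[
d-K,\ \ldots,\ d-1,\ 0,\ \ldots,\ K-1 .
\]
Consecutive ones differ by at least $1/2$, so the product of the distances from one of them to the others is at least $4^{-2K}(2K-1)!$. Apply Lemma \ref{lem:coef} with $\Lambda=2K$, square, and integrate over $0\le y\le1$. This gives
\[
\beta:=\sum_\lambda|\beta_\lambda|\le C^K\Big(\int_0^2(P+Q)(Me^y)^2\,dy\Big)^{1/2}\le C^K(M^{-1/2}\|g\|+\mathcal R).
\]
For $J\le j\le M$ we have $|Q(j)|\le\beta$, and so $|g_0(j)|\le|g(j)|+\beta+\mathcal R$. For $j>M$, Lemma \ref{lem:expansion} gives $|g_0(j)|\le(\beta+\mathcal R)(j/M)^{d-1}$. Hence
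\[
\|g_0\|\le\|g\|+C\sqrt M(\beta+\mathcal R)\le C^K\|g\|+b^C(Cb^{-\eta})^K(\|g_0\|+\|g_1\|).
\]
If $K_0$ is large enough, then $b^C(Cb^{-\eta})^K\le b^{-\eta K/2}/2$ for $K\ge K_0$, and the term in $\|g_0\|$ can be absorbed on the left.
\end{proof}

\subsection{A Gaussian component of the remote past}

We use a Bernoulli decomposition of the innovations, as in Aizenman, Germinet, Klein and Warzel (2009). Let $\eps',\eps''$ be independent copies of $\eps_0$, and fix $A_0$ so large that $0<|\eps'-\eps''|\le A_0$ with positive probability. On this event put $\omega=(\eps'+\eps'')/2$ and $\Delta=|\eps'-\eps''|/2$. Off it, put $\omega=\eps'$ and $\Delta=0$. The event is symmetric in $\eps',\eps''$, so
\begin{equation}\label{eq:bernoulli}
\eps_0\overset d=\omega+\Delta\xi ,
\end{equation}
where $\xi$ is a uniform random sign independent of $(\omega,\Delta)$. The variable $\Delta$ is bounded, and $\kappa:=\E\Delta^2/4>0$.

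The next lemma shows that, in a fixed dimension, a group of innovations doubles a Gaussian component that is already present.

\begin{lemma}\label{lem:double}
Fix integers $K,r\ge1$. For large $\ell$, let
\[
p_j=\ell^{-1/2}\big(1,-j/\ell,\ldots,(-j/\ell)^{K-1}\big)^\top,\qquad A=\kappa\sum_{j=1}^\ell p_jp_j^\top .
\]
There is a random vector $Y$ such that
\[
\TV\Big(\sum_{j=1}^\ell\eps_jp_j+\N(0,A),\ Y+\N(0,2A)\Big)\le C\ell^{-r}.
\]
\end{lemma}
\begin{proof}
As $\ell\to\infty$, $A$ converges to a positive definite matrix. Represent each $\eps_j$ as in (\ref{eq:bernoulli}). The matrix $V=\sum_j\Delta_j^2p_jp_j^\top$ is bounded and has mean $4A$. By Hoeffding's inequality, $V\ge2A$ with probability at least $1-Ce^{-c\ell}$. We condition on values of $(\omega_j,\Delta_j)_{j\le\ell}$ for which this holds, and include the shift $\sum_j\omega_jp_j$ in $Y$.

It remains to treat $S=\sum_j\xi_j\Delta_jp_j$. For complex $t$ with $|t|\le\ell^{1/4}$, its characteristic function equals $\exp(-t^\top Vt/2+h(t))$, where $h$ is analytic and even and $|h(t)|\le C|t|^4/\ell$. Let $1+P$ be the Taylor polynomial of $e^h$ of degree less than $8(r+K)$. By Cauchy's estimates, the coefficients of $P$ are $O(1/\ell)$, and
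\[
|e^{h(t)}-1-P(t)|\le C\ell^{-r-K}\qquad\text{for real }|t|\le\ell^{1/8}.
\]

Let $\nu$ be the signed measure with Fourier transform $(1+P(t))\exp(-t^\top(V-A)t/2)$. It has total mass one. Since $V-A\ge A$, its density is that of $\N(0,V-A)$ multiplied by $1+P^*$, where $P^*$ is a polynomial of fixed degree with coefficients $O(1/\ell)$. This density is positive on a ball of radius $\ell^c$, so the negative part of $\nu$ has mass $O(\ell^{-r})$.

The Fourier transforms of $S+\N(0,A)$ and of $\nu*\N(0,2A)$ both contain the factor $\exp(-t^\top At/2)$, which makes the region $|t|>\ell^{1/8}$ negligible. They therefore differ by $O(\ell^{-r-K})$ in $L^1(\R^K)$, and the two densities differ by $O(\ell^{-r-K})$ uniformly. Since $|S|\le C\sqrt\ell$, both measures have variation $O(e^{-\ell})$ outside the ball of radius $\ell$. They thus differ by $O(\ell^{-r})$ in total variation. Replace $\nu$ by its normalized positive part, and average over $(\omega_j,\Delta_j)_{j\le\ell}$.
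\end{proof}

Put $v_j=(a_j,\ldots,a_{j+b-1})^\top$. For $k_0\le k\le n_0$, let
\[
u_j=\binom{v_j}{v_{j+k}}\in\R^{2b},\qquad \Omega_L=\sum_{j\ge L}u_ju_j^\top,\qquad U=\sum_{j\ge J}\eps_{-j}u_j .
\]
Thus $U$ is the contribution of the remote past to the pair $(\X_0,\X_k)$. We build a Gaussian component of $U$ by working inwards from infinity, each group of innovations being smoothed by those behind it. This ordering resembles that of the lattice samplers of Klein (2000) and Gentry, Peikert and Vaikuntanathan (2008).

\begin{proposition}\label{prop:gauss}
For each $k_0\le k\le n_0$ there is a random vector $Y$ such that
\[
\TV\big(U,\ Y+\N(0,\kappa\Omega_J)\big)\le C/b .
\]
\end{proposition}
\begin{proof}
For $\theta\in\R^{2b}$, the sequence $g(j)=\langle\theta,u_j\rangle$ is a filter, and $\theta^\top\Omega_L\theta=\|g\|_L^2$. By Lemma \ref{lem:local}(a), $\Omega_L$ is positive definite for $L\ge J$. Write
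\[
|u|_L=|\Omega_L^{-1/2}u|=\sup_{\theta\ne0}\langle\theta,u\rangle/\|g\|_L .
\]
Fix $K=\lceil2/\gamma\rceil$ and $r=\lceil3/\gamma\rceil$. Put $L_0=J$ and $L_{i+1}=L_i+\lfloor L_i^\gamma\rfloor$.

Consider one group $\mathcal G=\{L_i,\ldots,L_{i+1}-1\}$, and write $L=L_{i+1}$ and $\ell=|\mathcal G|$. Define $\bar u_j$, $j\in\mathcal G$, by requiring $\langle\theta,\bar u_j\rangle$ to be the value at $j$ of the Taylor polynomial of $\tilde g$ at $L$ of degree less than $K$. The disc in Lemma \ref{lem:local}(c) with center $L$ has radius at least $L^{3\gamma}/2$, whereas $\ell\le L^\gamma$. Parts (b) and (c) of that lemma give
\begin{equation}\label{eq:taylor}
|\bar u_j|_L\le CL^{-3\gamma/2},\qquad |u_j-\bar u_j|_L\le CL^{-2\gamma K}\le CL^{-4}.
\end{equation}
In particular, $\bar A:=\kappa\sum_{j\in\mathcal G}\bar u_j\bar u_j^\top\le\kappa\Omega_L$. We claim that for some $Y_i$,
\begin{equation}\label{eq:onestep}
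\TV\Big(\sum_{j\in\mathcal G}\eps_{-j}u_j+\N(0,\kappa\Omega_L),\ Y_i+\N(0,\kappa\Omega_{L_i})\Big)\le CL^{-3}.
\end{equation}
Indeed, by (F1) and (\ref{eq:taylor}), replacing each $u_j$ by $\bar u_j$ costs $CL^{-3}$. Next, split $\N(0,\kappa\Omega_L)$ as $\N(0,\bar A)+\N(0,\kappa\Omega_L-\bar A)$. The vectors $\bar u_{L-j}$, $1\le j\le\ell$, are the images of the $p_j$ of Lemma \ref{lem:double} under one linear map. That lemma therefore leads to $Y_i+\N(0,\kappa\Omega_L+\bar A)$, at a cost $C\ell^{-r}\le CL^{-3}$. Finally, by (F1) and (\ref{eq:taylor}), replacing $\kappa\Omega_L+\bar A$ by $\kappa\Omega_{L_i}$ costs $CL^{-3}$. This proves (\ref{eq:onestep}).

Let $U_m=\sum_{J\le j<L_m}\eps_{-j}u_j+\N(0,\kappa\Omega_{L_m})$. Applying (\ref{eq:onestep}) for $i=m-1,\ldots,0$ in turn, we obtain probability measures $\nu_m$ such that the law of $U_m$ is within $C\sum_iL_i^{-3}\le C/b$ of $\nu_m*\N(0,\kappa\Omega_J)$. As $m\to\infty$, $U_m\ConvD U$. Along a subsequence, $\nu_m$ converges vaguely to a subprobability measure $\nu$. The total variation norm is lower semicontinuous under vague convergence, so the law of $U$ is within $C/b$ of $\nu*\N(0,\kappa\Omega_J)$. In particular $\nu$ has mass at least $1-C/b$. Placing the missing mass at the origin gives the law of $Y$.
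\end{proof}

\subsection{Results for short blocks}

\begin{theorem}\label{thm:main}
Assume A1 and A2, and let $0<\delta<1/4$. There are constants $C,c>0$ such that for all $n\geq1$, all $b\le n^{1/4-\delta}$ and all measurable $f:\R^b\to[-1,1]$,
\[
\Var\Big[\frac1n\sum_{t=1}^nf(\X_t)\Big]\le Cn^{-c}.
\]
\end{theorem}
\begin{proof}
A function of a block is also a function of a longer block, so we may take $b=\lfloor n^{1/4-\delta}\rfloor$ and $n$ large. Choose $\eta\le1/6$ with $(4+5\eta)(1/4-\delta)<1$. Then $n_0\le n^{1-c}$. Write $\langle f\rangle=n_0^{-1}\sum_{t=1}^{n_0}f(\X_t)$. Cut the sum in the theorem into stretches of $n_0$ terms. By Minkowski's inequality, the standard deviation of the full average is at most $(\Var\langle f\rangle)^{1/2}+n_0/n$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\Var\langle f\rangle\le Cb^{-c}.
\end{equation}
Let $\Sigma=\sum_{j\ge J}v_jv_j^\top$, so that $\theta^\top\Sigma\theta=\|g\|^2$ for a block filter $g$. For $\sigma\ge0$ put
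\[
f_\sigma(y)=\E f(y+\sigma G),\qquad G\sim\N(0,\Sigma).
\]

\medskip\noindent\emph{Step 1.} We bound the between-block dependence of the difference of two smoothings. Let $k_0\le k\le n_0$, $0\le\sigma\le\sigma'$ and $\tau>0$. Suppose that, in the notation of Lemma \ref{lem:separation},
\begin{equation}\label{eq:dom}
\tau^2\|g_0\|^2\le\kappa\|g\|^2+\sigma^2\|g_1\|^2\qquad\text{for all block filters }g_0,g_1 .
\end{equation}
We claim that $\phi=f_\sigma-f_{\sigma'}$ satisfies
\begin{equation}\label{eq:band}
|\E\,\phi(\X_0)\phi(\X_k)|\le C\big(b^{-1}+\sqrt b\,\sigma'^2/\tau^2\big).
\end{equation}

Put $\bar f=f-f_{\sqrt{\sigma'^2-\sigma^2}}$. Then $|\bar f|\le2$ and $\phi=\bar f_\sigma$, so the expectation in (\ref{eq:band}) equals $\E\,\phi(\X_0)\bar f(\X_k+\sigma G)$ with $G$ independent of the process. The pair $(\X_0,\X_k)$ is the sum of $U$ and a vector independent of $U$. By Proposition \ref{prop:gauss}, at a cost $C/b$ we may replace $(\X_0,\X_k+\sigma G)$ by a vector having an independent Gaussian summand with covariance
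\[
\kappa\Omega_J+\sigma^2\,\mathrm{diag}(0,\Sigma).
\]
Condition (\ref{eq:dom}) says exactly that this matrix dominates $\tau^2\mathrm{diag}(\Sigma,0)$. The new vector can thus be written as $(Z+\tau G',Z')$, where $G'\sim\N(0,\Sigma)$ is independent of $(Z,Z')$. Integrating out $G'$ bounds the expectation by $2\sup|\phi_\tau|$. Since
\[
\phi_\tau=f_{\sqrt{\tau^2+\sigma^2}}-f_{\sqrt{\tau^2+\sigma'^2}},
\]
(F1) gives $\sup|\phi_\tau|\le C\sqrt b\,\sigma'^2/\tau^2$. This proves (\ref{eq:band}).

\medskip\noindent\emph{Step 2.} We show that $f$ may be replaced by $f_{\sigma_*}$, where $\sigma_*=b^{-1/3}$. Let $K_i=2^iK_0$, and let $i_*$ be the largest $i$ with $K_i\le D$. Put
\[
\sigma_{-1}=\sigma_*,\qquad \sigma_i=b^{-\eta K_i/2}\quad(0\le i\le i_*),\qquad \sigma_{i_*+1}=0 .
\]
These numbers decrease, and
\[
f-f_{\sigma_*}=\sum_{i=0}^{i_*+1}\phi_i,\qquad \phi_i=f_{\sigma_i}-f_{\sigma_{i-1}} .
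\]
We apply Step 1 to each $\phi_i$, with $\sigma=\sigma_i$ and $\sigma'=\sigma_{i-1}$.

For $0\le i\le i_*$, Lemma \ref{lem:separation} gives (\ref{eq:dom}) with $\tau^2=cC_1^{-2K_i}$. If $i=0$, then $\tau$ is a constant and the right side of (\ref{eq:band}) is $O(b^{-1/6})$. If $1\le i\le i_*$, then
\[
\sqrt b\,\sigma_{i-1}^2/\tau^2=C\sqrt b\,\big(C_1^2b^{-\eta/2}\big)^{K_i}\le C\sqrt b\,b^{-\eta K_i/4}\le C/b .
\]
For $i=i_*+1$, Lemma \ref{lem:local}(a) applied to $g$ gives $\|g_0\|\le C\sqrt b\,|\theta|\le b^{Cb}\|g\|$, where $\theta$ is the coefficient vector of $g$. So (\ref{eq:dom}) holds with $\sigma=0$ and $\tau=b^{-Cb}$. Here $\sigma'^2\le b^{-\eta D/2}$ and $D\ge b\log b$, so the right side of (\ref{eq:band}) is again $O(1/b)$.

Bounding the lags $k<k_0$ trivially, we get $\E\langle\phi_i\rangle^2\le C(k_0/n_0+b^{-1/6})\le Cb^{-\eta}$ for every $i$. Since $i_*\le C\log b$,
\begin{equation}\label{eq:rough}
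\big(\E\langle f-f_{\sigma_*}\rangle^2\big)^{1/2}\le Cb^{-\eta/2}\log b .
\end{equation}

\medskip\noindent\emph{Step 3.} It remains to treat $f_{\sigma_*}$. Write
\[
\X_0=\X'+h,\qquad h=\sum_{j\ge k_0}\eps_{-j}v_j,\qquad \Phi(y)=\E f_{\sigma_*}(\X'+y).
\]
We show that
\begin{equation}\label{eq:smooth}
\E|\Phi(h)-\Phi(0)|\le Cb^{-c}.
\end{equation}

Represent $\eps_{-j}=\omega_j+\Delta_j\xi_j$ for $M\le j<2M$. These innovations enter $\X'$ and not $h$. Put
\[
\Lambda=\sigma_*^2\Sigma+\sum_{M\le j<2M}\Delta_j^2v_jv_j^\top .
\]
Fix $K$ so large that the factor $b^{C-\eta K}$ in Lemma \ref{lem:expansion} is at most $\sigma_*$, and let $w(y)=(y^{d-1},\ldots,y^{d-K})^\top$. Every block filter $g(j)=\langle\theta,v_j\rangle$ then satisfies, for some $\beta\in\R^K$,
\begin{equation}\label{eq:approx}
|g(j)-\langle\beta,w(j/M)\rangle|\le\sigma_*M^{-1/2}(j/M)^{d-1}\|g\|,\qquad j\ge M .
\end{equation}
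The components of $w$ are linearly independent on $[1,2]$. By Hoeffding's inequality, there is an event $\mathcal E$ of probability at least $1-Ce^{-cM}$ on which the matrix
\[
M^{-1}\sum_{M\le j<2M}\Delta_j^2w(j/M)w(j/M)^\top
\]
has smallest eigenvalue at least $c$. On $\mathcal E$, (\ref{eq:approx}) gives $|\beta|^2\le CM^{-1}\theta^\top\Lambda\theta$. Using (\ref{eq:approx}) once more and taking the supremum over $\theta$, we get
\begin{equation}\label{eq:leverage}
|\Lambda^{-1/2}v_j|^2\le CM^{-1}(j/M)^{2d-2},\qquad j\ge M .
\end{equation}
Since $\Lambda\le C\Sigma$ and $\mathcal E$ is not empty, it follows that $|\Sigma^{-1/2}v_j|^2\le C/M$ for $j\ge M$.

The third derivative of $f_{\sigma_*}$ in a direction $v$ is bounded by $C\sigma_*^{-3}|\Sigma^{-1/2}v|^3$. By Lindeberg's method, replacing the signs $\xi_j$, $M\le j<2M$, by standard normal variables changes $\Phi(y)$ by at most
\[
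CM\sigma_*^{-3}M^{-3/2}=CbM^{-1/2}\le C/b,
\]
uniformly in $y$. After the replacement, and given the $\Delta_j$, the argument of $f$ has an independent summand $\N(0,\Lambda)$. Hence (F1) yields
\[
|\Phi(y)-\Phi(0)|\le C/b+2P(\mathcal E^c)+2\,\E\big[|\Lambda^{-1/2}y|\,\I_{\mathcal E}\big].
\]
Now $h$ is independent of $\Lambda$, and by (\ref{eq:leverage}),
\[
\E\big[|\Lambda^{-1/2}h|^2\,\I_{\mathcal E}\big]\le CM^{-1}\sum_{j\ge k_0}(j/M)^{2d-2}\le Cb^{-\eta(1-2d)} .
\]
This proves (\ref{eq:smooth}).

If $k\ge k_0+b$, then $\X_{-k}$ is a function of $\{\eps_{-j},\,j\ge k_0\}$. The conditional mean of $f_{\sigma_*}(\X_0)$ given these variables is $\Phi(h)$. So (\ref{eq:smooth}) gives $|\Cov[f_{\sigma_*}(\X_{-k}),f_{\sigma_*}(\X_0)]|\le Cb^{-c}$, and
\[
\Var\langle f_{\sigma_*}\rangle\le C(k_0+b)/n_0+Cb^{-c}\le Cb^{-c}.
\]
Together with (\ref{eq:rough}), this proves (\ref{eq:goal}).
\end{proof}

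\begin{corollary}\label{cor:main}
Assume A1--A3, and let $T_n$ be any statistic satisfying (\ref{eq:limit}). Then
\[
\widehat F_{n,b_n}(x)\ConvP F(x)
\]
at every continuity point $x$ of $F$. If $F$ is continuous, then $\sup_x|\widehat F_{n,b_n}(x)-P(T_n\le x)|\ConvP0$.
\end{corollary}
\begin{proof}
The mean of (\ref{eq:Fhat}) tends to $F(x)$. Its variance tends to zero by Theorem \ref{thm:main}, applied with a smaller $\delta$ and with $n-b_n+1$ in place of $n$. For continuous $F$, uniform convergence follows from convergence on finite grids and monotonicity.
\end{proof}

\begin{remark}
Let $T_m=\tau_m(\hat\vartheta_m-\vartheta)$ for an estimator $\hat\vartheta_m$ of a parameter $\vartheta$, and suppose that $\tau_{b_n}/\tau_n\to0$. Replacing $\vartheta$ by $\hat\vartheta_n$ in (\ref{eq:Fhat}) shifts every block statistic by the same quantity $\tau_{b_n}(\hat\vartheta_n-\vartheta)\ConvP0$. The corollary therefore also holds for the estimator used in practice.
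\end{remark}

\subsection{Results for long blocks}

We now show that the exponent in A3 is the best possible. Here $B$ denotes the backshift operator.

\bigskip
\noindent\fbox{\parbox{0.97\textwidth}{
\begin{enumerate}[\textbf{B}1.]
\item $X_t=H(B)(1-B)^{-d}\eps_t$, where $0<d<1/2$ and $H$ is a real rational function with $H(0)=1$ and no zeros or poles in $|z|\le1$.
\item The $\eps_t$ are i.i.d.\ with mean $0$ and variance $1$. They take values in a set $\mathcal S$ whose distinct points are at distances bounded away from zero.
\item $n^{1/4}(\log n)^7\le b_n\le n$ for large $n$.
\end{enumerate}}}
\bigskip

The proof recovers past innovations from the observations. This is also the mechanism behind the autoregression of Andrews (1984) that is not strongly mixing.

\begin{theorem}\label{thm:sharp}
Assume B1 and B2. There are statistics $T_m$ with $T_m(X_1,\ldots,X_m)\ConvD\N(0,1)$ such that, for every sequence $b_n$ satisfying B3 and every $x$,
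\[
\widehat F_{n,b_n}(x)-\I\{T_{b_n}(X_1,\ldots,X_{b_n})\le x\}\ConvP0 .
\]
In particular, $\widehat F_{n,b_n}(x)$ has a nondegenerate Bernoulli limit and is not consistent.
\end{theorem}
\begin{proof}
We construct $T_b$ for large $b$. Put $m=\lfloor b/\log^2b\rfloor$, and index the block as $(X_i,\ m-b<i\le m)$. Let $\alpha_j=\Gamma(j+d)/\{\Gamma(d)\Gamma(j+1)\}$ be the coefficients of $(1-z)^{-d}$. They satisfy A2 by Example \ref{ex:farima}.

\medskip\noindent\emph{Step 1.} We recover $m+1$ linear functionals of the past. We have $\eps_i=\sum_{l\ge0}\pi_lX_{i-l}$, where the coefficients of $(1-z)^d/H(z)$ satisfy $|\pi_l|\le C(1+l)^{-1-d}$. For all $1\le i\le m$ simultaneously, the terms outside the block are bounded by $C\sum_{s\le m-b}|s|^{-1-d}|X_s|$, which has mean $O(b^{-d})$. Truncating the series and rounding to $\mathcal S$ therefore recovers $\eps_1,\ldots,\eps_m$ with probability tending to one.

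The coefficients of $1/H$ decay exponentially. So the block also gives $H(B)^{-1}X_i=\sum_j\alpha_j\eps_{i-j}$, $0\le i\le m$, up to errors that are $O(e^{-cb})$ in $L^1$. Subtracting the recovered innovations, we obtain estimates of
\[
W_i=\sum_{j\ge0}\alpha_{j+i}\eps_{-j},\qquad 0\le i\le m,
\]
whose errors are all at most $e^{-cb}$, with probability tending to one.

Let $\mathcal V$ be the space of sequences $g(j)=\sum_{i=0}^m\theta_i\alpha_{j+i}$, $j\ge0$. Lemma \ref{lem:local}(a), with $m$ in place of $b$ and $L=b^3$, gives $|\theta|\le b^{Cm}\|g\|_{b^3}$. In particular $\mathcal V$ has dimension $m+1$. Since $\alpha_{j+i}/\alpha_j=\prod_{l=1}^i(j+l-1+d)/(j+l)$, a comparison of dimensions shows that
\begin{equation}\label{eq:V}
\mathcal V=\Big\{j\mapsto\alpha_j\,q(j)\Big/\prod_{l=1}^m(j+l):\ q\text{ a polynomial of degree at most }m\Big\}.
\end{equation}
Moreover $b^{Cm}\le e^{Cb/\log b}$. Hence, with probability tending to one, the block gives
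\begin{equation}\label{eq:known}
\sum_{j\ge0}g(j)\eps_{-j}=\sum_{i=0}^m\theta_iW_i
\end{equation}
up to an error $e^{-cb}$, simultaneously for all $g\in\mathcal V$ such that $|g(j)|\le\alpha_j$ for $j\ge b^3$.

\medskip\noindent\emph{Step 2.} We recover $\eps_{-L}$ for $0\le L<J_1:=\lfloor m^2/\log^4b\rfloor$. For this we use a Chebyshev--Markov rational function (see Borwein and Erd\'elyi 1995). With $\rho_l=\sqrt{L+1+l}$ and $y=\sqrt{t-L-1}$, put
\[
r_L(t)=\frac12\prod_{l=1}^m\frac{\rho_l+\mathrm iy}{\rho_l-\mathrm iy}+\frac12\prod_{l=1}^m\frac{\rho_l-\mathrm iy}{\rho_l+\mathrm iy}.
\]
The common denominator is $\prod_l(\rho_l^2+y^2)=\prod_l(t+l)$. The numerator is a real even polynomial in $y$ of degree at most $2m$. By (\ref{eq:V}), $g_L(j)=\alpha_jr_L(j)$ belongs to $\mathcal V$. For $t\ge L+1$, $y$ is real and $|r_L(t)|\le1$. At $t=L$,
\[
r_L(L)\ge\frac12\prod_{l=1}^m\frac{\rho_l+1}{\rho_l-1}\ge\frac12\exp\big(2m/\sqrt{2J_1}\big)\ge\frac12e^{\log^2b}.
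\]

Suppose that $\eps_0,\ldots,\eps_{-L+1}$ are known. Subtract their contribution from (\ref{eq:known}) with $g=g_L$, and divide by $g_L(L)$. Apart from an exponentially small error, the result is
\[
\eps_{-L}+g_L(L)^{-1}\sum_{j>L}g_L(j)\eps_{-j}.
\]
Since $\alpha_L\ge cb^{-2}$, the second term has standard deviation at most $Cb^2e^{-\log^2b}$. By Chebyshev's inequality and a union bound over $L<J_1\le b^2$, successive rounding recovers all these innovations with probability tending to one.

\medskip\noindent\emph{Step 3.} We find a functional that varies slowly. Put
\[
m_1=\lfloor\sqrt{J_1}\rfloor,\qquad M_2=J_1m_1^2,\qquad M_1=M_2/\log^4b ,
\]
so that $M_1$ is of order $b^4/\log^{20}b$. Let $q$ be the Chebyshev polynomial of degree $m_1$ for the interval $[1/M_1,1/J_1]$, normalized by $q(0)=1$. On that interval,
\[
|q|\le2\exp\big(-2m_1\sqrt{J_1/M_1}\big)=2e^{-2\log^2b}.
\]
On $[0,1/J_1]$ we have $|q|\le1$, and hence $|q'|\le2M_2$ by (F2). By (\ref{eq:V}) there is $g\in\mathcal V$ with
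\[
g(j)=\alpha_j\,q(1/j)\prod_{l=1}^{m_1}\frac j{j+l},\qquad j\ge1 .
\]
For real $j\ge J_1$, the product lies in $[e^{-1},1]$ and its derivative is at most $1/j$. Thus $|g(j)|\le\alpha_j$ for $j\ge J_1$, and $g(j)\ge c\alpha_j$ for $j\ge4M_2$. It follows that $\|g\|_{J_1}\ge cM_2^{d-1/2}$. Also, for $j\ge M_1-1$,
\[
|g(j+1)-g(j)|\le Cj^{d-2}(1+M_2/j)\le Cj^{d-2}\log^4b .
\]
Let $\beta_j=g(j)/\|g\|_{J_1}$ for $j\ge J_1$, and $\beta_j=0$ otherwise. Then $\sum_j\beta_j^2=1$, and $|\beta_j|\le b^Ce^{-2\log^2b}$ for $j\le M_1$. The preceding bounds give
\begin{equation}\label{eq:slow}
\max_j|\beta_j|\to0,\qquad \Big(\sum_j(\beta_{j+1}-\beta_j)^2\Big)^{1/2}\le\frac{C\log^6b}{M_1}\le\frac{C\log^{26}b}{b^4}.
\end{equation}

Define $T_b$ as follows. Take the estimate of (\ref{eq:known}) for this $g$, subtract the terms with $j<J_1$ using the innovations recovered in Step 2, and divide by $\|g\|_{J_1}$. This is a measurable function of the block, and $T_b-\sum_j\beta_j\eps_{-j}\ConvP0$.

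\medskip\noindent\emph{Step 4.} In the original indexing, $T_b(\X_t)-Z_t\ConvP0$, where $Z_t=\sum_j\beta_j\eps_{t+b-1-m-j}$. The law of this difference does not depend on $t$. By (\ref{eq:slow}) and Lindeberg's theorem, $Z_1\ConvD\N(0,1)$. Under B3, (\ref{eq:slow}) also gives
\[
\max_{1\le t\le n}\big(\E(Z_t-Z_1)^2\big)^{1/2}\le Cn\,b_n^{-4}\log^{26}b_n\le C/\log^2n .
\]
Hence $T_{b_n}(\X_t)-T_{b_n}(\X_1)\ConvP0$, uniformly in $t\le n$. Since the normal law has no atoms,
\[
\max_{1\le t\le n}\E\big|\I\{T_{b_n}(\X_t)\le x\}-\I\{T_{b_n}(\X_1)\le x\}\big|\to0 .
\]
Averaging over $t$ completes the proof.
\end{proof}

\begin{remark}
Let $\alpha_{k,b}$ be the strong mixing coefficient between $\X_0$ and $\X_k$. When $b_n=o(n)$, the condition $\sum_{k\le n}\alpha_{k,b_n}=o(n)$ implies that the variance of (\ref{eq:Fhat}) tends to zero. This is the condition that Bai and Taqqu (2017) asked to establish beyond Gaussian subordination. By Theorem \ref{thm:sharp}, it fails under B1--B3.
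\end{remark}

\section{Examples}\label{sec:examples}

The first two examples verify Assumption A2.

\begin{example}\label{ex:farima}
Consider the FARIMA$(p,d,q)$ model in B1. Its coefficients are
\[
a_j=\frac1{2\pi\mathrm i}\oint H(z)(1-z)^{-d}z^{-j-1}dz .
\]
Choose $s_0>0$ so small that $H$ has no zeros or poles in $|z|\le e^{2s_0}$ and $s_0<\pi$. Deform the contour to the circle $|z|=e^{s_0}$ together with the two sides of the cut $[1,e^{s_0}]$. The circle contributes $O(e^{-s_0j})$. After the substitution $z=e^s$, the cut contributes $a(j)$ with
\[
\psi(s)=\frac{\sin\pi d}{\pi}\,H(e^s)\Big(\frac s{e^s-1}\Big)^d .
\]
This function is analytic on $|s|\le s_0$ and positive on $[0,s_0]$, so A2 holds.
\end{example}

\begin{example}
Let $a_j=(1+j)^{d-1}$. Since $a_j=\Gamma(1-d)^{-1}\int_0^\infty e^{-(j+1)s}s^{-d}ds$, Assumption A2 holds with $s_0=1$ and $\psi(s)=e^{-s}/\Gamma(1-d)$.
\end{example}

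The next two examples apply the theorems.

\begin{example}
Suppose that one observes $Y_t=G(X_t,\ldots,X_{t-l})$, where $G$ is measurable, $l$ is fixed, and $\{X_t\}$ satisfies A1 and A2. A block of $\{Y_t\}$ of length $b$ is a function of a block of $\{X_t\}$ of length $b+l$. Corollary \ref{cor:main} therefore holds for $\{Y_t\}$, with no condition on the moments or the continuity of $G$. It applies, for instance, to quantiles, rank statistics and self-normalized change-point statistics of $\{Y_t\}$, whenever these have a limit law.
\end{example}

\begin{example}
Let $X_t=(1-B)^{-d}\eps_t$, where $\eps_t=\pm1$ with equal probabilities, and let $b_n=\lfloor n^\beta\rfloor$. If $0<\beta<1/4$, subsampling is consistent for every statistic with a limit law. If $1/4<\beta<1$, it is inconsistent for the statistic of Theorem \ref{thm:sharp}. For the Gaussian process with the same covariance function, every $0<\beta<1$ is admissible (Bai and Taqqu 2017). The admissible block sizes are thus not determined by the spectral density.
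\end{example}

\begin{remark}
The statistic in Theorem \ref{thm:sharp} is built from the model and uses the observations to very high precision. The theorem limits what can be guaranteed for all statistics. It does not conflict with the results for sample means cited in Section \ref{sec:intro}, which allow longer blocks. We have not decided the range between $n^{1/4-o(1)}$ and $n^{1/4}(\log n)^7$. Nor do we treat coefficients with a nontrivial slowly varying factor, which A2 excludes.
\end{remark}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aizenman, M., Germinet, F., Klein, A. and Warzel, S. (2009). On Bernoulli decompositions for random variables, concentration bounds, and spectral localization. \emph{Probab. Theory Related Fields} 143, 219--238.
\item Andrews, D. W. K. (1984). Non-strong mixing autoregressive processes. \emph{J. Appl. Probab.} 21, 930--934.
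\item Bai, S. and Taqqu, M. S. (2017). On the validity of resampling methods under long memory. \emph{Ann. Statist.} 45, 2365--2399.
\item Bai, S., Taqqu, M. S. and Zhang, T. (2016). A unified approach to self-normalized block sampling. \emph{Stochastic Process. Appl.} 126, 2465--2493.
\item Betken, A. and Wendler, M. (2018). Subsampling for general statistics under long range dependence with application to change point analysis. \emph{Statist. Sinica} 28, 1199--1224.
\item Borwein, P. and Erd\'elyi, T. (1995). \emph{Polynomials and Polynomial Inequalities}. Springer, New York.
\item Devroye, L., Mehrabian, A. and Reddad, T. (2018). The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.
\item Gentry, C., Peikert, C. and Vaikuntanathan, V. (2008). Trapdoors for hard lattices and new cryptographic constructions. \emph{Proc. 40th ACM Symposium on Theory of Computing}, 197--206.
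\item Hall, P., Jing, B.-Y. and Lahiri, S. N. (1998). On the sampling window method for long-range dependent data. \emph{Statist. Sinica} 8, 1189--1204.
\item Jach, A., McElroy, T. and Politis, D. N. (2012). Subsampling inference for the mean of heavy-tailed long-memory time series. \emph{J. Time Series Anal.} 33, 96--111.
\item Klein, P. (2000). Finding the closest lattice vector when it's unusually close. \emph{Proc. 11th ACM--SIAM Symposium on Discrete Algorithms}, 937--941.
\item Kolmogorov, A. N. and Rozanov, Yu. A. (1960). On strong mixing conditions for stationary Gaussian processes. \emph{Theory Probab. Appl.} 5, 204--208.
\item Nordman, D. J. and Lahiri, S. N. (2005). Validity of the sampling window method for long-range dependent linear processes. \emph{Econometric Theory} 21, 1087--1111.
\item Politis, D. N. and Romano, J. P. (1994). Large sample confidence regions based on subsamples under minimal assumptions. \emph{Ann. Statist.} 22, 2031--2050.
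\item Ransford, T. (1995). \emph{Potential Theory in the Complex Plane}. Cambridge University Press.
\item Zhang, T., Ho, H.-C., Wendler, M. and Wu, W. B. (2013). Block sampling under strong dependence. \emph{Stochastic Process. Appl.} 123, 2323--2339.
\end{list}}

\end{document}
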